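\documentclass[leqno,11pt,a4paper]{amsart}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amssymb}
\usepackage{hyperref}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[thm]{Example}
\newtheorem{remark}[thm]{Remark}
\newtheorem{definition}[thm]{Definition}
\newtheorem{notation}[thm]{Notation}
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\FF}{\mathfrak{F}}
\newcommand{\RR}{\mathcal{R}}
\newcommand{\BB}{\mathcal{B}}
\newcommand{\pair}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\Aut}{Aut}
\begin{document}
\title{The deformation class of projective space}
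\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
We show that, for every $d\geq 3$, the connected component of $\PP^d$ in the moduli stack of klt Fano varieties has irreducible components of arbitrarily large dimension. For each $\varepsilon>0$, only finitely many of its irreducible components contain an $\varepsilon$-log canonical variety. Every variety of dimension $d-2$ is birational to a component of the singular locus of one of its members, and its toric members have class groups of unbounded rank. The same holds with $\PP^d$ replaced by any smooth Fano complete intersection or any Gorenstein fake weighted projective space. Thus the finiteness that singularity content provides for del~Pezzo surfaces fails in every higher dimension.
\end{abstract}
\maketitle

\section{Introduction}
Let $P$ be a Fano polytope of dimension $d$ and let $X_P$ be the toric variety of its spanning fan. Write $\FF_d$ for the moduli stack of complex $d$-dimensional klt Fano varieties and their $\Q$-Gorenstein families. We call the connected component of $\FF_d$ containing a variety its \emph{deformation class}. Mutation of $P$~\cite{ACGK12} does not change the deformation class of $X_P$~\cite{Ilt12}. When $d=2$ this class is controlled by the singularity content $(n,\BB)$ of Akhtar and Kasprzyk~\cite{AK14}. The class is irreducible, and the singularities of its general member are those listed in $\BB$~\cite{HP10,ACC16}. Moreover, no sequence of mutations of $P$ produces more than $n+|\BB|$ vertices~\cite[Proposition~3.6 and Lemma~3.8]{AK14}. A deformation class of surfaces can be unbounded, as the Markov degenerations of $\PP^2$ show, but it is the closure of one bounded family. This is what allows one to classify del~Pezzo surfaces by classifying polygons up to mutation~\cite{ACC16,KNP17}.

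We prove that nothing of the kind holds when $d\geq 3$, even for $\PP^d$. Let $P_0$ be any reflexive simplex of dimension $d\geq 3$. Then $P_0$ is mutation equivalent to polytopes with arbitrarily many vertices (Theorem~\ref{thm:vertices}). Every variety of dimension $d-2$ is birational to a component of the singular locus of a member of the deformation class of $X_{P_0}$ (Theorem~\ref{thm:universal}). For example, every curve occurs in this way on a Fano threefold deformation equivalent to $\PP^3$. Our main result is that the deformation class has irreducible components of arbitrarily large dimension, and that for each $\varepsilon>0$ all but finitely many of its components contain no $\varepsilon$-log canonical variety (Theorem~\ref{thm:components}). These results apply to every smooth Fano complete intersection of dimension at least three (Corollary~\ref{cor:ci}). For $\PP^d$ the large components can be taken to pass through degenerations of $\PP^d$ itself (Corollary~\ref{cor:meets}). So no mutation invariant in dimension $d\geq 3$ can bound the number of vertices as $n+|\BB|$ does, and no finite basket can take the place of $\BB$.

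It is known that $\FF_3$ is locally reducible~\cite{KP21} and can have arbitrarily many branches at a point~\cite{Pet21}, and that K-moduli spaces have unbounded dimension~\cite{MS21}. The unboundedness in those results comes from varying the deformation class, whereas here the class is fixed. Our starting point is the tree of facet mutations of a simplex, studied by Coates, Gonshaw, Kasprzyk, and Nabijou~\cite{CGKN14} and by Cho~\cite{Cho26}, who found its Markov-type equation. The new observation is that, far out in this tree, the lengths of the edges grow like products of the heights of the facets, while a mutation along an edge uses up only a sum of those heights (Lemma~\ref{lem:long}). In dimension two the product and the sum have one term and are equal. In higher dimensions their ratio is unbounded.

\section{Mutations of a reflexive simplex}\label{sec:simplex}
Let $N$ be a lattice of rank $d\geq 3$ with dual lattice $M$. For a lattice polytope $A\subset N_\Q$ put $\varphi_A(m):=\min_{p\in A}\pair{m}{p}$. A lattice polytope $P$ is \emph{Fano} if its vertices are primitive and the origin is an interior point. Its dual is $P^\vee:=\{m\in M_\Q\mid\varphi_P(m)\geq-1\}$.

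\begin{definition}\label{def:mutation}
Let $w\in M$ be non-zero, let $F\subset w^\perp$ be a lattice polytope, and put $\mu(m):=m-\varphi_F(m)w$. A lattice polytope $A'$ is the \emph{mutation} of a lattice polytope $A$ with respect to $(w,F)$ if $\varphi_{A'}\circ\mu=\varphi_A$.
\end{definition}

This is the dual form of the definition in~\cite[\S3]{ACGK12}. Indeed, the mutations defined there satisfy this identity. Conversely, suppose that it holds and that $p$ is a vertex of $A$ with $\pair{w}{p}=-h<0$. Comparing the two sides near a general $m$ minimised at $p$ shows that $p':=p-hf$ is a vertex of $A'$ for some vertex $f$ of $F$. Then $\varphi_A(m)\leq\pair{m}{p'}+h\varphi_F(m)$ for all $m$, so $p\in p'+hF\subset A$. This is the condition required in~\cite{ACGK12}. We need not ask that $w$ be primitive, because $(kw,F)$ and $(w,kF)$ give the same map $\mu$ for $k>0$.

A mutation of a Fano polytope $P$ is Fano~\cite[Proposition~2]{ACGK12}. Since $\mu$ is a bijection of $M$, the numbers $|jP^\vee\cap M|$ are unchanged by mutation. It follows from Definition~\ref{def:mutation} that if several polytopes have mutations with respect to $(w,F)$, then so does their convex hull, and its mutation is the convex hull of theirs.

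\begin{notation}\label{not:simplex}
For a Fano simplex $P$ with vertices $p_0,\ldots,p_d$, let $w_i\in M$ be the primitive inner normal to the facet opposite $p_i$. Let $h_i>0$ be the \emph{height} of this facet, so that $w_i$ takes the value $-h_i$ on it, and put $H:=h_0\cdots h_d$.

Fix a reflexive simplex $P_0$, that is, one whose heights are all $1$. Let $a_i$ be the value of $\pair{w_i}{p_i}+1$ for $P_0$. Then $a_i\geq 2$. The $1/a_i$ are the barycentric coordinates of the origin, so they sum to $1$. We consider Fano simplices which satisfy
\begin{align}
\pair{w_i}{p_j}&=-h_i+\delta_{ij}\,a_iH/h_i&&\text{for all }i,j,\label{eq:pairing}\\
p_i-p_j&\in(H/h_ih_j)N&&\text{for all }i\neq j.\label{eq:divisible}
\end{align}
The simplex $P_0$ is one of these.
\end{notation}

The next lemma is essentially contained in~\cite{Cho26}. We give the proof because we will need its formulas.

\begin{lemma}\label{lem:facet}
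Let $P$ satisfy~\eqref{eq:pairing} and~\eqref{eq:divisible}, and fix $k$. Then $P$ has a mutation $P'$ which is a simplex satisfying the same conditions. Its heights are $h_k'=a_kH/h_k-h_k$ and $h_j'=h_j$ for $j\neq k$.
\end{lemma}

\begin{proof}
Choose $o\neq k$. For $j\neq k$ the vector $f_j:=(p_j-p_o)/h_k$ lies in $N$ by~\eqref{eq:divisible}. Let $F:=\conv\{f_j\}$ and mutate with respect to $(w_k,F)$. The facet $p_o+h_kF$ mutates to the point $p_o$, and the point $p_k$ mutates to $p_k+h_k'F$. So $P'$ is the simplex with vertices $p_k':=p_o$ and $p_j':=p_k+h_k'f_j$ for $j\neq k$. Put $H':=Hh_k'/h_k$ and
\begin{equation}\label{eq:normals}
w_k':=-w_k,\qquad w_j':=\mu(w_j)=w_j+\delta_{jo}\frac{a_jH}{h_jh_k}\,w_k\quad\text{for }j\neq k.
\end{equation}
These vectors are primitive, since $\mu$ is piecewise unimodular. Substituting~\eqref{eq:pairing} gives $\pair{w_i'}{p_j'}=-h_i'+\delta_{ij}a_iH'/h_i'$. Hence the $w_i'$ are the inner normals of $P'$, the heights are as stated, and~\eqref{eq:pairing} holds. For $i,j\neq k$ we have
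\[
p_i'-p_j'=\frac{h_k'}{h_k}(p_i-p_j),\qquad p_j'-p_k'=(p_k-p_j)+\frac{a_kH}{h_k}f_j,
\]
which gives~\eqref{eq:divisible}.
\end{proof}

We call the simplices obtained from $P_0$ by repeated use of Lemma~\ref{lem:facet} its \emph{descendants}.

\begin{lemma}\label{lem:long}
Let $r$ be a positive integer. There is a descendant $P$ of $P_0$ all of whose heights are at least $3(d-1)r$. Number its vertices in any way such that $h_0$ is the largest height, and let $\ell$ be the lattice length of the edge $[p_0,p_1]$. Let $w=\sum_{i\geq 2}\alpha_iw_i$ with $1\leq\alpha_i\leq 3$, and put $\kappa:=\sum_{i\geq2}\alpha_ih_i$. Then
\[
\pair{w}{p_0}=\pair{w}{p_1}=-\kappa,\qquad \pair{w}{p_i}\geq\kappa\ \text{ for }i\geq 2,\qquad r\kappa\leq\ell.
\]
\end{lemma}

\begin{proof}
Some $a_k$ is at least $3$, so one mutation of $P_0$ produces a height greater than $1$. Suppose now that not all heights are $1$, and that $h_k$ is the smallest. Then $H/h_k>h_k$, and so $h_k'\geq 2H/h_k-h_k>h_k$. Thus a smallest height can always be increased, and we reach a descendant whose heights are all at least $\eta:=3(d-1)r$.

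Let $h:=\max\{h_2,\ldots,h_d\}$, so that $r\kappa\leq\eta h$. Since $d\geq 3$, condition~\eqref{eq:divisible} gives $\ell\geq h_2\cdots h_d\geq\eta h$. For $i\geq 2$ we have $H/h_i\geq h_0h_1\geq\eta h\geq\kappa$, and therefore $\pair{w}{p_i}=\alpha_ia_iH/h_i-\kappa\geq\kappa$. The values at $p_0$ and $p_1$ are given by~\eqref{eq:pairing}.
\end{proof}

\begin{example}\label{ex:hurwitz}
For $\PP^d$ every $a_i$ is $d+1$, and the heights of a descendant solve the Markov--Hurwitz equation $\sum h_i^2=(d+1)\prod h_i$. For $\PP^3$, up to order,
\[
(1,1,1,1)\to(1,1,1,3)\to(1,1,3,11)\to(1,3,11,131)\to(3,11,131,17291).
\]
In the last simplex the facets of heights $11$ and $131$ meet in an edge whose length is divisible by $11\cdot131=1441$. The sum of their normals takes the value $-142$ on this edge, and is positive at the other two vertices. So the same mutation along this edge can be performed ten times in succession.
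\end{example}

\subsection{Mutation and the number of vertices}
We now alternate between two long edges. The fact that a mutation along one of them leaves the other available is the analogue of the persistence of $T$-cones in~\cite[Proposition~3.6]{AK14}.

\begin{thm}\label{thm:vertices}
A reflexive simplex of dimension $d\geq 3$ is mutation equivalent to Fano polytopes with arbitrarily many vertices. In particular, the class groups of the corresponding toric varieties have unbounded rank.
\end{thm}

\begin{proof}
Fix $r$ and take $P$ as in Lemma~\ref{lem:long}. Let $V$ be the plane spanned by $p_1-p_0$ and $p_2-p_0$. By a \emph{polygon} we mean a lattice polytope in a translate of $V$, possibly a segment or a point. We consider polygons $A,B_3,\ldots,B_d$, vectors $u_1,u_2\in M$, primitive vectors $v_1,v_2\in V\cap N$, and integers $r_1,r_2\geq0$ such that:
\begin{enumerate}
\item[(a)] $\pair{u_i}{v_i}=0$ for $i=1,2$, while $\pair{u_1}{v_2}$ and $\pair{u_2}{v_1}$ are positive;
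\item[(b)] the minimum $-\kappa_i$ of $u_i$ on $A$ is negative, and is attained on a face of lattice length at least $r_i\kappa_i$;
\item[(c)] $u_1$ and $u_2$ are both non-negative at some point of $A$;
\item[(d)] $u_1$ and $u_2$ are positive on each $B_j$, and some point of $B_j$ maximises both.
\end{enumerate}
To begin with, let $A:=\conv\{p_0,p_1,p_2\}$ and $B_j:=\{p_j\}$. Let $v_i$ point along $p_i-p_0$, and put $u_i:=\sum_{j\neq 0,i}w_j$ and $r_i:=r$. The four conditions follow from Lemma~\ref{lem:long}, applied to the edges $[p_0,p_1]$ and $[p_0,p_2]$. For~(c), use the midpoint of $[p_1,p_2]$.

Suppose that $r_1\geq 1$. We mutate with respect to $(u_1,[-v_1,0])$. The slice of a polygon $B$ at $u_1=t$ is a segment $[q^-(t),q^+(t)]$, where $q^+(t)-q^-(t)=\lambda(t)v_1$ and $\lambda\geq0$ is concave. Let $\sigma$ be the unimodular shear $q\mapsto q-\pair{u_1}{q}v_1$. If $\lambda(t)+t\geq 0$ for all $t$, then the segments $[\sigma q^-(t),q^+(t)]$ sweep out a polygon $B'$. A linear function $m$ attains its minimum on the side $q^+$ when $\pair{m}{v_1}\leq 0$, and on the opposite side otherwise, so $B'$ is the mutation of $B$. The inequality $\lambda(t)+t\geq 0$ holds for $B_j$ by~(d). It holds for $A$ at the two extreme values of $t$ by~(b) and~(c), and hence everywhere by concavity.

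Keep $u_1$, $v_1$, and $r_2$, decrease $r_1$ by one, and put
\[
u_2':=u_2+\pair{u_2}{v_1}u_1,\qquad v_2':=\sigma v_2.
\]
Since $u_2'\circ\sigma=u_2$, $u_1\circ\sigma=u_1$, and $\sigma v_1=v_1$, condition~(a) persists. The face of $B'$ minimising $u_2'$ is the image under $\sigma$ of the face of $B$ minimising $u_2$. The range of $u_1$ is unchanged, and the face of $A$ minimising $u_1$ is shortened by $\kappa_1$. This gives~(b) and the positivity in~(d). The point in~(c) can be moved in the direction $v_1$ to the side $q^+$, which is unchanged, so~(c) persists. Finally, $u_2'$ attains its maximum on $B_j'$ only on the side $q^+$, which lies in $B_j$. Since $u_1$ and $u_2$ are coordinates on $B_j$, the point that maximised both is the \emph{unique} maximum of $u_2'$ on $B_j'$. It still maximises $u_1$, so~(d) persists.

The conditions are symmetric in the indices $1$ and $2$. We can therefore perform $r$ such steps, alternating between the two indices. Count the sides of $B_3$, regarding a segment as having two. In a step with index $i$, the sides not parallel to $v_i$ all survive. After the step there are two sides parallel to $v_i$, because $u_i>0$ on $B_3$. Before the step there is at most one, because $u_i$ has a unique maximum. So after $r$ steps $B_3$ has at least $r$ sides, and hence at least $r$ vertices.

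At each step the convex hull of $A,B_3,\ldots,B_d$ undergoes a mutation, and initially it is $P$. Its image in $N_\Q/V$ is a fixed $(d-2)$-simplex, and the polygons are the fibres over the vertices. Thus $B_3$ is a face of the final polytope. The class group of a complete toric variety has rank equal to the number of rays minus $d$, which gives the last statement.
\end{proof}

\section{Deformations of a toric Fano variety}\label{sec:deform}
By a $\Q$-Gorenstein family we mean a family induced by a flat family of canonical covering stacks~\cite{AH11}. With this notion of family, $\FF_d$ is an algebraic stack locally of finite type over $\C$. The anticanonical ring of $X_P$ is
\[
R(P):=\bigoplus_{j\geq 0}\ \bigoplus_{m\in jP^\vee\cap M}\C\,\chi^m\zeta^j,
\]
graded by $j$. We will use the following standard fact.

\begin{lemma}\label{lem:graded}
Let $S$ be a regular $\C$-algebra essentially of finite type, and let $0$ be a $\C$-point of $\Spec S$. Let $\RR$ be a finitely generated flat graded $S$-algebra with $\RR_0=S$, whose fibre at $0$ is $R(P)$. Then $\Proj\RR$ is a $\Q$-Gorenstein family of klt Fano varieties over a neighbourhood of $0$.
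\end{lemma}

\begin{proof}
The interior lattice points of $jP^\vee$ are the lattice points of $(j-1)P^\vee$. So $R(P)$ is Gorenstein with canonical module $R(P)(-1)$, and being normal and toric it has rational singularities. These conditions are open in flat families; for rational singularities see~\cite{Elk78}. The locus where they fail is stable under $\C^*$, so it contains the vertex of any fibre that it meets. After shrinking $\Spec S$ we may therefore assume that all fibres have Gorenstein rational, hence canonical, singularities and that $\omega_{\RR/S}\cong\RR(-1)$.

The quotient stack by $\C^*$ of the complement of the vertices is then flat, proper, and Gorenstein over $S$, with dualising sheaf $\mathcal{O}(-1)$. On the central fibre its stabilisers are trivial in codimension one, because the vertices of $P$ are primitive. By properness the same is true on nearby fibres. These fibres are thus the canonical covering stacks of their coarse spaces, which are klt with $-K$ ample.
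\end{proof}

\begin{definition}
Let $P$ be a Fano polytope and let $F$ be a lattice polytope containing the origin. For $m,m'\in M$ put $c(m,m'):=\varphi_F(m+m')-\varphi_F(m)-\varphi_F(m')\in\Z_{\geq 0}$. Define $\Delta(P,F)$ to be the set of $w\in F^\perp\subset M_\Q$ such that
\begin{equation}\label{eq:delta}
\varphi_P\big(m+m'+c(m,m')w\big)\geq\varphi_P(m)+\varphi_P(m')\qquad\text{for all }m,m'\in M.
\end{equation}
\end{definition}

Since $\varphi_P$ is concave, $\Delta(P,F)$ is convex and contains $0$. The next construction is a version with several parameters of the deformations of Altmann~\cite{Alt95} and Ilten~\cite{Ilt12}; see also~\cite{Pet18,Fil26}.

\begin{prop}\label{prop:family}
Let $W$ be a finite subset of $\Delta(P,F)\cap M$ on which some $p\in N$ is negative. Put $S:=\C[t_w\mid w\in W]$ and $s:=1+\sum_{w\in W}t_w\chi^w$. Let $\RR\subset S[M][\zeta]$ be the $S$-span of the elements
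\[
\theta_{m,j}:=\chi^m s^{-\varphi_F(m)}\zeta^j,\qquad j\geq0,\quad m\in jP^\vee\cap M.
\]
Then $\RR$ is a subalgebra, and $\Proj\RR\to\Spec S$ is a $\Q$-Gorenstein family of klt Fano varieties. The fibre over $0$ is $X_P$, and every fibre specialises isotrivially to it.
\end{prop}

\begin{proof}
The function $\varphi_F$ is constant on the cosets of $F^\perp$, and $s$ is supported in $F^\perp$. Hence the $\theta_{m,j}$ are linearly independent, and remain so after any specialisation of the $t_w$. In particular $\RR$ is free over $S$. Writing $c=c(m,m')$, we have
\[
\theta_{m,j}\,\theta_{m',j'}=s^c\,\chi^{m+m'}s^{-\varphi_F(m+m')}\zeta^{j+j'}.
\]
By convexity every exponent $u$ occurring in $s^c$ lies in $c\Delta(P,F)$, so $m+m'+u\in(j+j')P^\vee$ by~\eqref{eq:delta}. The product is therefore an $S$-linear combination of the $\theta_{m+m'+u,\,j+j'}$. Thus $\RR$ is an algebra, and its fibre at $0$ is $R(P)$.

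Give $\chi^m$ the weight $\pair{m}{p}$ and $t_w$ the positive weight $-\pair{w}{p}$. The $\theta_{m,j}$ are then homogeneous. By the graded Nakayama lemma applied to each $\RR_j$, homogeneous lifts of generators of $R(P)$ generate $\RR$. Lemma~\ref{lem:graded} now applies near $0$. The weights define a $\C^*$-action on the family which contracts the base to $0$, and the result follows.
\end{proof}

\begin{cor}[{cf.~\cite{Ilt12}}]\label{cor:ilten}
If $P$ and $P'$ are mutation equivalent Fano polytopes, then $X_P$ and $X_{P'}$ have the same deformation class.
\end{cor}

\begin{proof}
Let $P'$ be the mutation of $P$ with respect to $(w,F)$. Translating $F$ changes $P'$ by a shear, so we may assume that $0\in F$. We have $\mu(m+m'+c(m,m')w)=\mu(m)+\mu(m')$, so the concavity of $\varphi_{P'}$ gives $w\in\Delta(P,F)$. Similarly $-w\in\Delta(P',F)$. Apply Proposition~\ref{prop:family} to $P$ with $W=\{w\}$ and to $P'$ with $W=\{-w\}$. The two fibres over $1$ agree, because
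\[
\chi^m(1+\chi^w)^{-\varphi_F(m)}=\chi^{\mu(m)}(1+\chi^{-w})^{-\varphi_F(m)}.\qedhere
\]
\end{proof}

\begin{thm}\label{thm:universal}
Let $P_0$ be a reflexive simplex of dimension $d\geq 3$ and let $r\geq1$. There is a descendant $P$ of $P_0$, and a $\Q$-Gorenstein family of klt Fano varieties $X_g$ parameterised by the polynomials $g\in\C[y_1,\ldots,y_{d-1}]$ with $\deg g\leq r$ and $g(0)=1$, such that:
\begin{enumerate}
\item every $X_g$ specialises isotrivially to $X_P$;
\item $X_g$ has an open subset isomorphic to $\{xx'=g(y)\}\subset\A^2_{x,x'}\times(\C^*)^{d-1}$.
\end{enumerate}
Consequently every variety of dimension $d-2$ is birational to an irreducible component of the singular locus of a member of the deformation class of $X_{P_0}$.
\end{thm}

\begin{proof}
Take $P$ as in Lemma~\ref{lem:long}. Write $p_1-p_0=\ell v$ with $v$ primitive, and put $F:=[0,v]$. We claim that
\[
\Delta:=\{w\in v^\perp\mid\pair{w}{p_0}\geq-\ell,\ \pair{w}{p_i}\geq 0\text{ for }i\geq 2\}
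\]
is contained in $\Delta(P,F)$. Let $w\in\Delta$ and $c=c(m,m')$. There is nothing to check if $c=0$. Otherwise, after exchanging $m$ and $m'$ if necessary, $\pair{m}{v}\geq c$ and $\pair{m'}{v}\leq-c$. Then
\[
\pair{m}{p_1}\geq\varphi_P(m)+c\ell,\qquad\pair{m'}{p_0}\geq\varphi_P(m')+c\ell.
\]
Hence $m+m'+cw$ is at least $\varphi_P(m)+\varphi_P(m')$ at $p_0$ and at $p_1$. The same holds at the other vertices, where $w$ is non-negative. This proves the claim.

Next we find a large standard simplex in $\Delta$. Put $L:=v^\perp\cap M$ and $e:=w_2+\cdots+w_d$. The $d-1$ vectors $e,w_3,\ldots,w_d$ lie in $L$ and are linearly independent. By the Hermite normal form, $L$ has a basis $b_1,b_2',\ldots,b_{d-1}'$ whose coordinates with respect to these vectors lie in $[0,1]$, with $b_1$ a multiple of $e$. Put $b_i:=b_i'+e$ for $i\geq 2$. Since $e\in\Z b_1$, the vectors $b_1,\ldots,b_{d-1}$ are again a basis of $L$. Lemma~\ref{lem:long} applies to each of $e,b_2,\ldots,b_{d-1}$. It follows that $p_0$ is negative on every $b_i$, and that
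\[
r\cdot\conv\{0,b_1,\ldots,b_{d-1}\}\subset\Delta.
\]

Apply Proposition~\ref{prop:family}, taking $W$ to be the set of non-zero lattice points of this simplex. Then $s$ is the general polynomial $g$ of degree at most $r$ in the variables $y_i:=\chi^{b_i}$ with constant term $1$. This gives the family and~(1). The coordinate ring of the open subset $\zeta\neq 0$ of $X_g$ has basis $\chi^mg^{\max\{0,-\pair{m}{v}\}}$, $m\in M$. Choose $m_0$ with $\pair{m_0}{v}=1$, and put $x:=\chi^{m_0}$ and $x':=\chi^{-m_0}g$. The ring is then $\C[L][x,x']/(xx'-g)$, which gives~(2).

Any variety of dimension $d-2$ is birational to an irreducible hypersurface $\{f=0\}\subset\A^{d-1}$ with $f(0)=1$. Such a hypersurface is not a coordinate hyperplane, so it meets the torus. Take $r\geq2\deg f$ and $g=f^2$. The singular locus of the open subset in~(2) is $\{x=x'=f=0\}$. By~(1) and Corollary~\ref{cor:ilten}, $X_g$ lies in the deformation class of $X_{P_0}$.
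\end{proof}

\subsection{Deformations and moduli}
The singular locus is intrinsic to $X_g$, so Theorem~\ref{thm:universal} gives a lower bound on the number of moduli.

\begin{thm}\label{thm:components}
Let $P_0$ be a reflexive simplex of dimension $d\geq 3$. The deformation class of $X_{P_0}$ has irreducible components of arbitrarily large dimension, each containing $X_P$ for some descendant $P$ of $P_0$. In particular it has infinitely many irreducible components. For each $\varepsilon>0$, only finitely many of them contain an $\varepsilon$-log canonical variety.
\end{thm}

\begin{proof}
For a Fano polytope $P$, the dimension of $\Aut X_P$ is $d$ plus the number of Demazure roots~\cite{Dem70}, and each root is a lattice point of $P^\vee$. By upper semicontinuity, every variety $X_g$ in Theorem~\ref{thm:universal} therefore satisfies
\[
\dim\Aut X_g\leq\dim\Aut X_P\leq C:=d+|P_0^\vee\cap M|.
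\]
The constant $C$ does not depend on $r$.

Fix $\gamma\geq 2$. Let $U\subset\A^{2\gamma-1}$ be the set of tuples $\beta$ of distinct numbers different from $0,1,2$. Let $f_\beta$ be the polynomial
\[
y_2^2-(y_1-1)(y_1-2)\textstyle\prod_i(y_1-\beta_i),
\]
rescaled to have constant term $1$. It defines a hyperelliptic curve $\Gamma_\beta$ of genus $\gamma$. Three of the branch points, namely $1,2,\infty$, are fixed, so each isomorphism class of curves occurs for only finitely many $\beta$. Theorem~\ref{thm:universal}, with $r=4\gamma+2$ and $g=f_\beta^2$, gives a morphism $U\to\FF_d$.

The singular locus of the variety attached to $\beta$ has a component birational to $\Gamma_\beta\times\PP^{d-3}$, and this birational type determines $\Gamma_\beta$. A singular locus has finitely many components, so any given Fano variety occurs for only finitely many $\beta$. The fibres of $U\to\FF_d$ are thus finite unions of torsors under automorphism groups, and have dimension at most $C$. Since $U$ is irreducible, its image lies in an irreducible component of $\FF_d$. This component has dimension at least $2\gamma-1-C$. It is closed, so it contains $X_P$. Letting $\gamma$ grow proves the first statement.

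By Birkar's theorem~\cite[Theorem~1.1]{Bir21}, the $\varepsilon$-log canonical Fano varieties of dimension $d$ form a bounded family. They therefore lie in an open substack of $\FF_d$ of finite type, and such a substack meets only finitely many irreducible components.
\end{proof}

A klt variety of Gorenstein index $I$ is $(1/I)$-log canonical. So for every $I$, all but finitely many of these components consist entirely of varieties of index greater than $I$. In particular, no finite list of singularities accounts for the general members of all the components.

\begin{cor}\label{cor:ci}
Let $X$ be a smooth Fano complete intersection of dimension $d\geq 3$ in a projective space. The deformation class of $X$ contains $X_{P_0}$ for a reflexive simplex $P_0$. Hence Theorems~\ref{thm:vertices}, \ref{thm:universal}, and~\ref{thm:components} apply to it.
\end{cor}

\begin{proof}
Let $X\subset\PP^{d+c}$ have degrees $e_1,\ldots,e_c$. The Fano condition is $\sum(e_i-1)\leq d$, so we can choose disjoint subsets $J_i\subset\{1,\ldots,d\}$ with $|J_i|=e_i-1$. Following~\cite{Wat80}, put $R_0:=\C[x_1,\ldots,x_d,y_0]$ and
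\[
R_i:=R_{i-1}[y_i]\big/\big(y_i^{e_i}-y_{i-1}\textstyle\prod_{j\in J_i}x_j\big).
\]
Inductively, $R_i$ is a normal toric ring in which $y_i$ has reduced divisor. Indeed, the $x_j$ with $j\in J_i$ are free variables in $R_{i-1}$, so $R_i$ is a cyclic cover branched along the reduced divisor of a monomial. Since $R_c$ is finite over $R_0$, its cone is simplicial. Thus $\Proj R_c$ is a normal toric complete intersection of degrees $e_1,\ldots,e_c$ whose polytope is a simplex. It is Gorenstein and Fano, so it equals $X_{P_0}$ for a reflexive simplex $P_0$. The klt complete intersections of these degrees form a Gorenstein family over an irreducible base, which contains both $X$ and $X_{P_0}$.
\end{proof}

\section{Degenerations of projective space}\label{sec:smoothing}
In this section $P_0$ is the simplex of $\PP^d$, so that every $a_i$ equals $d+1$. Since $\PP^d$ is rigid, its closure in $\FF_d$ is an irreducible component. We show that the components found in Theorem~\ref{thm:components} meet this one, by smoothing the descendants of $P_0$. In dimension two the corresponding varieties are the Markov planes of~\cite{HP10}; for degenerations of $\PP^d$ to weighted projective spaces see~\cite{DLT26}. The proof uses exchange relations of the kind that appear in the Laurent phenomenon~\cite{FZ02}.

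\begin{notation}
Let $E:=\C[x_0,\ldots,x_d,\lambda]$, graded by $\deg x_i=1$ and $\deg\lambda=0$. Put $D:=\lambda x_0\cdots x_d-\sum_ix_i^{d+1}$.
\end{notation}

\begin{lemma}\label{lem:exchange}
Let $P$ be a descendant of $P_0$. There are homogeneous elements $z_0,\ldots,z_d\in E$ of degrees $h_0,\ldots,h_d$ such that:
\begin{enumerate}
\item the fraction field of $E$ is $\C(z_0,\ldots,z_d,D)$, and $E$ is integral over $\C[z_0,\ldots,z_d,D,\lambda]$;
\item $G:=\lambda\prod z_i^{h_i}$ is a polynomial in $z_0,\ldots,z_d,D$, weighted homogeneous of degree $(d+1)H$, in which $D^H$ and each $z_i^{(d+1)H/h_i}$ occur;
\item for each $i$ there is a polynomial $F_i$ in $D$ and the $z_j$, $j\neq i$, such that $G|_{z_i=0}=F_i^{h_i}$ and $G\in(z_i,F_i)^{h_i}$.
\end{enumerate}
\end{lemma}

\begin{proof}
By~(1) the elements $z_0,\ldots,z_d,D$ are algebraically independent, and~(3) is a statement in the polynomial ring that they generate. For $P_0$ take $z_i=x_i$, so that $G=D+\sum z_i^{d+1}$.

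Suppose that the result holds for $P$, and mutate at $k$. Write $G=\sum_{i=0}^{h_k+h_k'}g_iz_k^i$, with the $g_i$ independent of $z_k$. The last coefficient is a non-zero constant, $g_0=F_k^{h_k}$, and $F_k^{h_k-i}$ divides $g_i$ for $i\leq h_k$. Replace $z_k$ by $z_k':=F_k/z_k$, which has degree $h_k'$. Then $G$ is replaced by
\begin{equation}\label{eq:Gprime}
G'=(z_k')^{h_k'}z_k^{-h_k}G=\sum_{i=0}^{h_k+h_k'}g_iF_k^{\,i-h_k}(z_k')^{h_k+h_k'-i}.
\end{equation}
This is a polynomial, monic in $z_k'$. It satisfies~(2), and after rescaling $F_k$ it satisfies~(3) for the index $k$. The identities in~(2) for $G$ and for $G'$ show that $z_k$ and $z_k'$ are both integral over the ring generated by $D$, $\lambda$, and the $z_j$ with $j\neq k$. Since $E$ is normal we have $z_k'\in E$, and~(1) persists.

It remains to check~(3) for an index $j\neq k$. Put $f:=F_k|_{z_j=0}$ and $\tilde f:=F_j|_{z_k=0}$, so that $f^{h_k}=\tilde f^{\,h_j}$. Since $h_j$ divides $h_k+h_k'=(d+1)H/h_k$, equation~\eqref{eq:Gprime} gives
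\[
G'|_{z_j=0}=(F_j')^{h_j},\qquad\text{where }F_j':=(z_k')^{(h_k+h_k')/h_j}\,\tilde f^{-1}\,F_j|_{z_k=f/z_k'}.
\]
Hence $F_j'$ is a weighted homogeneous polynomial containing a pure power of $z_k'$ and a pure power of $D$. It is therefore coprime to $f$ and to $z_k'$. After inverting $z_k'F_k$, the ideals $(z_j,F_j)$ and $(z_j,F_j')$ agree, and $G'$ is a unit times $G$. So $G'\in(z_j,F_j')^{h_j}$ in this localisation. A power of a complete intersection ideal has no embedded primes, and no minimal prime of $(z_j,F_j')$ contains $z_k'F_k$. The same inclusion thus holds before localising.
\end{proof}

\begin{prop}\label{prop:smoothing}
If $P$ is a descendant of the simplex of $\PP^d$, then $X_P$ admits a $\Q$-Gorenstein smoothing to $\PP^d$.
\end{prop}

\begin{proof}
Let $\mathcal{O}:=\C[\tau]_{(\tau)}$, with fraction field $K$. In Lemma~\ref{lem:exchange} substitute $\lambda=\tau^{-\sum h_i}$, and put $y_i:=z_i/\tau$. Consider the graded subring $B:=\mathcal{O}[y_0,\ldots,y_d,D]$ of $K[x_0,\ldots,x_d]$. Its generators satisfy $\prod y_i^{h_i}=G(\tau y,D)$. Modulo $\tau$ this relation becomes
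\[
\textstyle\prod y_i^{h_i}=cD^H,\qquad c\in\C^*.
\]
The heights have no common factor, because $h_k'\equiv-h_k$ modulo each $h_j$ with $j\neq k$. So this binomial is irreducible. The relation is monic in $D$ up to a constant, so it too is irreducible. By dimension it is the only relation in $B$, and $B/\tau B$ is a domain.

Let $\widetilde B$ be the normalisation of $B$. It is graded, finite over $B$, and flat over $\mathcal{O}$, and its generic fibre is $K[x_0,\ldots,x_d]$ by Lemma~\ref{lem:exchange}(1). The ring $B$ is regular at the prime $\tau B$, and $\widetilde B/\tau\widetilde B$ has no embedded primes. Hence $\widetilde B/\tau\widetilde B$ is a graded subring of the normalisation $\Sigma$ of $B/\tau B$.

We claim that the $(d+1)$-th Veronese subring of $\Sigma$ is $R(P)$. In $M_\Q\oplus\Q$ put $e_i:=(w_i,h_i)/(d+1)$ and $\delta:=(0,1)$, and let $\Lambda$ be the lattice that they generate. By~\eqref{eq:pairing} and the Markov--Hurwitz equation we have $\sum h_ie_i=H\delta$. This relation is primitive and the $e_i$ are linearly independent, so it generates all relations among these vectors. Thus $\Sigma$ is the semigroup ring of $\Lambda\cap\operatorname{cone}\{e_i\}$, graded by $d+1$ times the last coordinate. The cone here is the cone over $P^\vee\times\{1\}$. By~\eqref{eq:normals}, a mutation at $k$ changes the generators by
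\[
e_k'=(H/h_k)\delta-e_k,\qquad e_j'-e_j\in\Z\cdot(w_k,0)=\Z\cdot\big((d+1)e_k-h_k\delta\big)\quad\text{for }j\neq k.
\]
So $\Lambda$ is the same for every descendant. For $P_0$ it is the lattice of Laurent monomials in the homogeneous coordinates of $\PP^d$, and its elements with integral last coordinate form $M\oplus\Z$. This proves the claim.

By flatness and the mutation invariance of $|jP^\vee\cap M|$, we have
\[
\dim(\widetilde B/\tau\widetilde B)_{(d+1)j}=h^0(\PP^d,-jK_{\PP^d})=\dim R(P)_j.
\]
The $(d+1)$-th Veronese subring of $\widetilde B$ therefore has central fibre exactly $R(P)$. Now apply Lemma~\ref{lem:graded}.
\end{proof}

Combining Proposition~\ref{prop:smoothing} with Theorem~\ref{thm:components} we obtain:

\begin{cor}\label{cor:meets}
For $d\geq 3$, the irreducible component of $\FF_d$ containing $\PP^d$ meets irreducible components of arbitrarily large dimension. In particular, the $\Q$-Gorenstein deformation spaces of the $\Q$-factorial toric Fano degenerations of $\PP^d$ have unbounded dimension.
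\end{cor}

\begin{remark}
We do not claim that the polytopes of Theorem~\ref{thm:vertices} give smoothable varieties, so that theorem does not decide whether the actual degenerations of $\PP^d$ have class groups of bounded rank. Our results are also consistent with the programme of~\cite{CKPT21}, which mutates Laurent polynomials and aims at terminal Fano varieties. They show how much is lost by keeping only the Newton polytope: the mutation class of the polytope of $\PP^3$ meets infinitely many irreducible families of Fano threefolds, and only finitely many of these have a terminal member.
\end{remark}

\end{document}
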